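\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\conf}{\mathrm{conf}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Short proofs of critical blowup and of two-dimensional\\
global existence for the semilinear Tricomi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Witt and Yin proved that solutions of $\p_t^2u-t\Delta u=|u|^p$ with
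non-negative, nontrivial, compactly supported data blow up when $n\ge2$ and $p$
is the critical exponent $p_{\crit}(n)$, and that small solutions are global
when $n=2$ and $p_{\crit}(2)<p\le3$. We give short proofs of both results.
The blowup is derived from a recursion for the moments $\int u\,|x|^{2k}\md x$
and H\"older's inequality, with polynomials as the only spatial test functions.
The global existence is derived from plane waves, the maximal theorem and one
contraction argument valid for the whole range of $p$.
\end{abstract}

\section{Introduction}

We consider real-valued solutions of the semilinear Tricomi equation
\begin{equation}\label{eq:main}
\left\{\enspace
\begin{aligned}
&\p_t^2u-t\Delta u=|u|^p,\qquad t\ge0,\ x\in\R^n,\ n\ge2,\\
&u(0,\cdot)=f,\quad \p_tu(0,\cdot)=g.
\end{aligned}\right.
\end{equation}
Let $p_{\crit}(n)$ be the positive root of
\begin{equation}\label{eq:crit}
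(3n-2)p^2-3np-6=0,
\end{equation}
and let $p_{\conf}(n)=\frac{3n+6}{3n-2}>p_{\crit}(n)$. In particular
$p_{\crit}(2)=\frac{3+\sqrt{33}}4$ and $p_{\conf}(2)=3$. After earlier work of
Yagdjian \cite{Yag2}, He, Witt and Yin \cite{HWY1,HWY2,HWY3} identified
$p_{\crit}(n)$ as the threshold between blowup and global existence for small
data. The exponent $p=p_{\crit}(n)$, and the range $p_{\crit}(2)<p\le3$ in the
plane, are the subject of the two theorems of \cite{HWY3}. Our purpose is to
prove these theorems by simpler means.

\begin{theorem}\label{thm:1}
Let $n\ge2$ and $p=p_{\crit}(n)$. If $f,g\in C_0^\infty(\R^n)$ are non-negative
and not both zero, then \eqref{eq:main} has no solution
\[
u\in C\big([0,\infty),H^1(\R^n)\big)\cap C^1\big([0,\infty),L^2(\R^n)\big).
\]
\end{theorem}

For $n=2$ we write $x=\rho e_\theta$ with $e_\theta=(\cos\theta,\sin\theta)$.
We put $Z=\{\p_1,\p_2,x_1\p_2-x_2\p_1\}$ and
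\[
\|h\|_{X_r}=\Big(\int_0^\infty\|h(\rho e_\theta)\|_{L^2_\theta(0,2\pi)}^r\,
\rho\md\rho\Big)^{1/r}.
\]
A pair $(q,r)$ is called \emph{admissible} if $2<q,r<\infty$ and
$\frac1q+\frac3{2r}<1$.

\begin{theorem}\label{thm:2}
Let $n=2$, $p_{\crit}(2)<p\le3$ and $s=1-\frac4{3(p-1)}$. There is $\ve>0$ such
that, whenever
\[
\sum_{|\alpha|\le1}\big(\|Z^\alpha f\|_{\dot H^s(\R^2)}
+\|Z^\alpha g\|_{\dot H^{s-2/3}(\R^2)}\big)<\ve,
\]
problem \eqref{eq:main} has a global weak solution $u$ with
$Z^\alpha u\in L^q(\R_+;X_r)$, $|\alpha|\le1$, for every admissible pair on the
line
\begin{equation}\label{eq:line}
\frac1q+\frac3r=\frac2{p-1}.
\end{equation}
If such a pair satisfies $p\le r<2p$, then also
\begin{equation}\label{eq:flat}
\int_0^\infty\Big(\int_0^\infty\|u(t,\rho e_\theta)\|_{L^2_\theta}^p\md\rho
\Big)^{q/p}\md t<\infty.
\end{equation}
\end{theorem}

\begin{remark}
The class in Theorem~\ref{thm:1} contains the class
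$C^1([0,\infty),H^1)\cap C([0,\infty),L^2)$ of \cite[Theorem~1.1]{HWY3}.
\end{remark}

\begin{remark}
The following pairs on the line \eqref{eq:line} occur in \cite[Theorem~1.2 and
Section~4]{HWY3}:
\[
\begin{array}{c|c|c|c}
\text{range of }p&r&q&\frac1q+\frac3{2r}<1\text{ means}\\[2pt]\hline
\rule{0pt}{13pt}p_{\crit}(2)<p\le\frac73&p&\frac{p(p-1)}{3-p}&2p^2-3p-3>0\\[4pt]
\frac73<p\le\frac{4+\sqrt{17}}3&p+\frac13&\frac{(3p+1)(p-1)}{11-3p}&6p^2-7p-15>0\\[4pt]
\frac{4+\sqrt{17}}3<p\le3&p+1&\frac{p^2-1}{5-p}&2p^2-p-9>0
\end{array}
\]
(In the second row the arXiv version has the misprint $p-11$ for $p-1$.) Each
pair is admissible in its range and has $p\le r<2p$. The statement in
\cite{HWY3} displays the norm \eqref{eq:flat}, while the proof there works with
$L^q(\R_+;X_r)$. Theorem~\ref{thm:2} gives both.
\end{remark}

For the wave equation, critical blowup in high dimensions is due to Yordanov
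and Zhang \cite{YZ} and Zhou \cite{Zhou}. The proofs of Theorem~\ref{thm:1}
known to us adapt methods from that setting. The one in \cite{HWY3} follows
\cite{YZ}. It uses a modified Bessel function, the Radon transform, the
hypergeometric fundamental solution of \cite{Yag1}, an $L^p$ bound for a
fractional integral, and a critical ODE lemma. Lin and Tu \cite{LT} follow
Wakasa and Yordanov \cite{WY}. They use test functions built from confluent
hypergeometric functions and an iteration with slicing, and they also bound the
lifespan. Ikeda, Lin and Tu \cite{ILT} treat systems by the method of Ikeda,
Sobajima and Wakasa \cite{ISW}, which requires two families of special solutions
of the linear equation, their asymptotics, and an ODE lemma. The recent paper
\cite{MNS}, on a related equation, uses a hypergeometric test function and the
ODE comparison of Zhou and Han \cite{ZH}. As for Theorem~\ref{thm:2}, the proof
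in \cite{HWY3} carries the Fourier series and Bessel function argument of Smith,
Sogge and Wang \cite{SSW} over to Fourier integral operators with variable
amplitude. It then applies Littlewood--Paley theory and treats three ranges of
$p$ separately.

Our proof of Theorem~\ref{thm:1} needs no special solution of the linear
equation and no ODE lemma. Since $\Delta|x|^{2k}$ is a multiple of $|x|^{2k-2}$,
a lower bound for $\int u\md x$ passes to all the moments $\int u|x|^{2k}\md x$
by repeated integration in $t$. At the critical exponent the rescaled moments
are at least $ck^{-1/p'}$, which is too large for a function that stays bounded
in $L^p$. We have not seen this recursion used for the problem before. It can be
viewed as a termwise version of the test function
$\int_{\mathbb S^{n-1}}e^{x\cdot\omega}\md\omega$ of \cite{YZ}. The plan of
feeding a first lower bound back into the equation to gain a logarithm also
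comes from \cite{YZ}, and weights whose $L^{p'}$ norm diverges logarithmically
appear in \cite{ZH,ISW,LT}. Step~2 below is a weak form of the
Hardy--Littlewood inequality for moments \cite[Chapter~IX]{HLP}, and Step~3 is
the standard rescaled cutoff argument \cite{MP}.

For Theorem~\ref{thm:2} we keep the function spaces and the iteration scheme of
\cite{SSW,HWY3}, and we shorten the linear estimate. Its core,
Lemma~\ref{lem:wave}, is an inequality of \cite{SSW} for the wave equation. We
prove it in a few lines with the maximal function, a device used in three
dimensions in \cite{KM,MNNO}. The leading term of the Airy asymptotics then
transfers it to the Tricomi equation.

Theorem~\ref{thm:1} is proved in Section~2. Section~3 contains the Strichartz
estimates and Section~4 the proof of Theorem~\ref{thm:2}. Finite propagation
speed is taken as known in \cite{HWY3} and is a hypothesis in \cite{LT}. Since
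our statement does not assume it, we verify it in an appendix. Throughout,
$\phi(t)=\frac23t^{3/2}$, $p'=\frac p{p-1}$, and $c,C$ are positive constants.

\section{Proof of Theorem~\ref{thm:1}}

Suppose that $u$ is a global solution and that $f,g$ are supported in
$\{|x|\le M\}$. By finite propagation speed (Lemma~\ref{lem:support}),
$u(t,\cdot)$ is supported in $\{|x|\le R\}$, where $R=R(t)=M+\phi(t)$. Define
\[
G_k(t)=\int_{\R^n}u(t,x)|x|^{2k}\md x,\qquad k=0,1,2,\dots
\]
Testing \eqref{eq:main} against $|x|^{2k}$ shows that $G_k\in C^2$, that
$G_k(0),G_k'(0)\ge0$, and that
\begin{equation}\label{eq:rec}
G_0''=\int_{\R^n}|u|^p\md x,\qquad G_k''\ge2k(2k+n-2)\,t\,G_{k-1}\quad(k\ge1).
\end{equation}

\begin{lemma}\label{lem:mom}
Let $b\ge0$ and $K>0$, and suppose that $G_0(t)\ge Kt^b$ for all $t\ge0$. Then
\[
G_k(t)\ge c_{n,b}\,K\,k^{\kappa}\,t^b\phi(t)^{2k}\quad(k\ge1,\ t\ge0),
\qquad\text{where }\kappa=\frac n2-\frac23-\frac{2b}3 .
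\]
\end{lemma}

\begin{proof}
Integrating \eqref{eq:rec} twice gives, by induction on $k$,
\[
G_k(t)\ge Kt^{b+3k}\prod_{j=1}^k\frac{2j(2j+n-2)}{(3j+b)(3j+b-1)}.
\]
The $j$-th factor is positive and equals
$\frac49\big(1+\frac\kappa j+O(j^{-2})\big)$. So the product is comparable to
$(\frac49)^kk^\kappa$, and it remains to note that $\frac49t^3=\phi(t)^2$.
\end{proof}

We rescale $u$ to the unit ball $B\subset\R^n$. For $t\ge1$ put
\[
a=\frac{3n}2-\frac2{p-1},\qquad v(t,y)=t^{-a}R^nu(t,Ry),\qquad
N(t)=\|v(t,\cdot)\|_{L^p(B)}.
\]
We have $G_0=t^a\int_Bv\md y$ and $G_0''=t^{ap}R^{-n(p-1)}N^p$. Since
$R\le Ct^{3/2}$, it follows that
\begin{equation}\label{eq:N}
G_0(t)\le Ct^aN(t),\qquad G_0''(t)\ge ct^{a-2}N(t)^p\qquad(t\ge1).
\end{equation}
Multiplication by $6p(p-1)$ shows that the critical relation \eqref{eq:crit} is
equivalent to
\begin{equation}\label{eq:a}
\frac{2a}3=\frac n2-\frac23+\frac1{p'}.
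\end{equation}
Note that $a>1$: for $n\ge3$ by \eqref{eq:a}, and for $n=2$ because $p>2$. By
\eqref{eq:a}, the exponent in Lemma~\ref{lem:mom} is
$\kappa=\frac23(a-b)-\frac1{p'}$. Also
$(R/\phi)^{2k}\le e^{2kM/\phi}\le e^{3M}$ for $k\le t^{3/2}$. Hence, under the
hypothesis of the lemma,
\begin{equation}\label{eq:key}
\int_Bv(t,y)|y|^{2k}\md y=\frac{G_k(t)}{t^aR^{2k}}
\ge c\Big(\frac{k^{2/3}}t\Big)^{a-b}k^{-1/p'},\qquad 1\le k\le t^{3/2}.
\end{equation}
We use this inequality twice.

\medskip
\noindent\textbf{Step 1. The lower bound of $G_0$}
\smallskip

Since $G_0(t)\ge\int f\md x+t\int g\md x$, the hypothesis of the lemma holds with
$b=0$ or $b=1$. Take $k=\lfloor t^{3/2}\rfloor$ in \eqref{eq:key}. The
$L^{p'}(B)$ norm of $|y|^{2k}$ is at most $Ck^{-1/p'}$, so H\"older's inequality
gives $N(t)\ge c$ for $t\ge1$. By \eqref{eq:N},
\[
G_0(t)\ge\int_{t/2}^t(t-\tau)G_0''(\tau)\md\tau\ge ct^a\qquad(t\ge2).
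\]
For $t\le2$ we have $G_0(t)\ge ct^b\ge c't^a$, because $a>b$. Thus the
hypothesis of the lemma holds with $b=a$.

\medskip
\noindent\textbf{Step 2. $N(t)$ tends to infinity}
\smallskip

Let $L=t^{3/2}\ge2$. With $b=a$, \eqref{eq:key} reads
$\int_Bv|y|^{2k}\md y\ge ck^{-1/p'}$ for $1\le k\le L$. Consider the polynomial
$P(y)=\sum_{1\le k\le L}k^{-1/p}|y|^{2k}$. On $B$ we have
$|y|^{2k}\le e^{-k(1-|y|)}$, and therefore
\[
0\le P(y)\le\int_0^L\tau^{-1/p}e^{-\tau(1-|y|)}\md\tau
\le C\min\Big\{L,\frac1{1-|y|}\Big\}^{1/p'}.
\]
This gives $\int_BP^{p'}\md y\le C\log L$. By H\"older's inequality,
\[
c\log L\le c\sum_{1\le k\le L}\frac1k\le\int_BvP\md y\le CN(t)(\log L)^{1/p'}.
\]
Hence $N(t)\ge c(\log L)^{1/p}\to\infty$ as $t\to\infty$.

\medskip
\noindent\textbf{Step 3. The upper bound of $N(t)$}
\smallskip

Fix a nonzero $\eta\in C_0^\infty((1,2))$ with $\eta\ge0$, and let
$\psi=\eta^{2p'}$, so that $|\psi''|\le C\psi^{1/p}$. For $\lambda\ge1$ we have
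$\int G_0''(\lambda\tau)\psi\md\tau=\lambda^{-2}\int G_0(\lambda\tau)\psi''\md\tau$.
Inserting \eqref{eq:N} on both sides, we get
\[
\int_1^2N(\lambda\tau)^p\psi\md\tau\le C\int_1^2N(\lambda\tau)\psi^{1/p}\md\tau
\le C\Big(\int_1^2N(\lambda\tau)^p\psi\md\tau\Big)^{1/p}.
\]
Therefore $\min_{[\lambda,2\lambda]}N\le C_*$, where $C_*$ depends only on $n$
and $M$. This contradicts Step~2 and proves Theorem~\ref{thm:1}. \qed

\begin{remark}
The same steps recover the bound $T\le\exp(C\ve^{-p(p-1)})$ of \cite{LT} for a
solution of \eqref{eq:main} on $[0,T)$ with data $\ve f,\ve g$, $0<\ve\le1$.
Step~1 gives $N\ge c\ve$ on $[1,T)$. Suppose that $N\ge\delta$ on $[T_1,T)$,
with $T_1\ge1$. As in Step~1, $G_0(t)\ge c\delta^p(t^a-(2T_1)^a)$ on $[0,T)$.
The induction in Lemma~\ref{lem:mom} is linear and the estimate of the product
is two-sided, so
\[
\int_Bv|y|^{2k}\md y\ge\delta^pk^{-1/p'}\big(c-C(T_1k^{2/3}/t)^a\big),
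\qquad1\le k\le t^{3/2}.
\]
Step~2 with $L=c_1(t/T_1)^{3/2}$ and $c_1$ small gives
$N(t)\ge c\delta^p(\log L)^{1/p}$ when $L\ge2$. Thus $N(t)\ge2\delta$ once
$\log(t/T_1)\ge C(1+\delta^{-p(p-1)})$. Starting from $\delta=c\ve$, we double
$\delta$ until it exceeds $C_*$, at which point Step~3 forces $T\le2T_1$.
Summing the geometric series gives $\log T\le C\ve^{-p(p-1)}$.
\end{remark}

\section{Angular Strichartz estimates for the Tricomi operator}

Besides the Hardy--Littlewood maximal theorem, we use two classical facts. The
first is the lemma of Christ and Kiselev \cite{CK}, in the form given in
\cite[Lemma~2.4]{Tao}.

\begin{lemma}\label{lem:CK}
Let $K(t,\sigma)$ be a norm-continuous family of bounded operators between
Banach spaces $X$ and $\tilde X$, and let $1\le q_0<q_1\le\infty$. If
$F\mapsto\int_0^\infty K(t,\sigma)F(\sigma)\md\sigma$ maps $L^{q_0}(\R_+;X)$ to
$L^{q_1}(\R_+;\tilde X)$ with norm $\Lambda$, then
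$F\mapsto\int_0^tK(t,\sigma)F(\sigma)\md\sigma$ does so with norm at most
$C_{q_0,q_1}\Lambda$.
\end{lemma}

The second concerns the Airy functions \cite[\S\S9.2, 9.7]{NIST}. The function
$Y(t)=\sqrt\pi\,e^{i\pi/4}(\mathrm{Ai}(-t)-i\,\mathrm{Bi}(-t))$ is bounded on
$[0,\infty)$ and satisfies
\begin{equation}\label{eq:airy}
Y''+tY=0,\qquad\im(Y'\overline Y)=1,\qquad
\big|t^{1/4}Y(t)-e^{i\phi(t)}\big|\le\frac C{1+\phi(t)}\quad(t\ge0).
\end{equation}
Let $A(t)=Y(t|D|^{2/3})$, where $|D|=\sqrt{-\Delta}$. Choose
$c_1,c_2\in\mathbb C$ so that $\re(c_1Y)$ and $\re(c_2Y)$ have Cauchy data
$(1,0)$ and $(0,1)$ at $t=0$. By the Fourier transform, in any dimension, the
solution of $\p_t^2u-t\Delta u=F$ with real $F$ and real data $f,g$ is
\begin{equation}\label{eq:duh}
\begin{gathered}
u(t)=\re\big(A(t)(c_1f+c_2|D|^{-2/3}g)\big)+\int_0^tE(t,\sigma)F(\sigma)\md\sigma,\\
E(t,\sigma)F=\im\big(|D|^{-2/3}A(t)A(\sigma)^*F\big).
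\end{gathered}
\end{equation}
In the rest of this section $n=2$. We begin with the wave equation.

\begin{lemma}\label{lem:wave}
If $2<r<\infty$, $0<\frac1q<\frac12-\frac1r$ and
$\supp\hat h\subset\{|\xi|\le2\}$, then
\[
\|e^{i\tau|D|}h\|_{L^q_\tau(\R;X_r)}\le C\|h\|_{L^2}.
\]
\end{lemma}

\begin{proof}
We have $X_2=L^2$ and
$\|\cdot\|_{X_r}\le\|\cdot\|_{X_2}^{2/r}\|\cdot\|_{X_\infty}^{1-2/r}$. So it
suffices to bound the norm in $L^{q_0}(\R;X_\infty)$, where
$q_0=q(1-\frac2r)>2$. Put
\[
w(z,\theta)=\frac1{(2\pi)^2}\int_0^2e^{iz\lambda}\hat h(\lambda e_\theta)\,
\lambda\md\lambda,\qquad H(z)=\|w(z,\cdot)\|_{L^2_\theta}.
\]
The $L^2(\R)$ and $L^\infty(\R)$ norms of $H$ are at most $C\|h\|_{L^2}$, by
Plancherel's theorem and the Cauchy--Schwarz inequality. Hence so is its
$L^{q_0}$ norm. Fourier inversion in polar coordinates gives
\[
(e^{i\tau|D|}h)(\rho e_\theta)=\int_0^{2\pi}w(\tau+\rho\cos\beta,\theta+\beta)\md\beta.
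\]
Fix $2<\ell<q_0$, so that $(1-z^2)^{-1/2}\in L^{\ell'}(-1,1)$. The inequalities
of Minkowski and H\"older yield
\[
\|(e^{i\tau|D|}h)(\rho e_\theta)\|_{L^2_\theta}
\le2\int_{-1}^1\frac{H(\tau+\rho z)}{\sqrt{1-z^2}}\md z
\le C\big(\mathcal M(H^\ell)(\tau)\big)^{1/\ell}
\]
for all $\rho$, where $\mathcal M$ is the maximal operator on $\R$. Since
$\mathcal M$ is bounded on $L^{q_0/\ell}$, the lemma follows.
\end{proof}

Write $s(q,r)=1-\frac23\big(\frac1q+\frac3r\big)$. For an admissible pair this
number lies in $(-\frac16,1)$.

\begin{lemma}\label{lem:hom}
If $(q,r)$ is admissible, then
$\|A(t)h\|_{L^q(\R_+;X_r)}\le C\|h\|_{\dot H^{s(q,r)}}$.
\end{lemma}

\begin{proof}
For $j\in\Z$ let $I_j=\{t:2^j\le\phi(t)<2^{j+1}\}$. On $I_j$ we have
$t\approx2^{2j/3}$. We first show that, for some $\delta>0$,
\begin{equation}\label{eq:dyadic}
\|A(t)h\|_{L^q(I_j;X_r)}\le C2^{-\delta|j|}\|h\|_{L^2}
\qquad\text{if }\supp\hat h\subset\{1\le|\xi|\le2\}.
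\end{equation}
On these frequencies the $X_r$ norm is controlled by the $L^2$ norm, by
Bernstein's inequality. For $j<0$, \eqref{eq:dyadic} then holds because $Y$ is
bounded and $|I_j|\le C2^{2j/3}$. For $j\ge0$, \eqref{eq:airy} gives
\[
A(t)h=t^{-1/4}e^{i\phi(t)|D|}|D|^{-1/6}h+O_{X_r}\big(t^{-7/4}\|h\|_{L^2}\big).
\]
The error contributes $C2^{j(\frac2{3q}-\frac76)}\|h\|_{L^2}$, which is
acceptable. Admissibility says that $\frac2{3q}-\frac16<\frac12-\frac1r$, so we
can choose $q_1\in(q,\infty)$ with
$\frac2{3q}-\frac16<\frac1{q_1}<\frac12-\frac1r$. In the main term substitute
$\tau=\phi(t)$, so that $\mathrm dt\approx2^{-j/3}\mathrm d\tau$. By H\"older's
inequality in $\tau$ and Lemma~\ref{lem:wave} for $(q_1,r)$, this term
contributes at most
\[
C2^{-\frac j6-\frac j{3q}}\,2^{j(\frac1q-\frac1{q_1})}\|h\|_{L^2}
=C2^{j(\frac2{3q}-\frac16-\frac1{q_1})}\|h\|_{L^2}.
\]
This proves \eqref{eq:dyadic}.

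For general $h$, let $\hat h_k$ be the restriction of $\hat h$ to
$\{2^k\le|\xi|<2^{k+1}\}$. Rescaling \eqref{eq:dyadic} by
$(t,x)\mapsto(2^{2k/3}t,2^kx)$ and summing over $k$, we obtain
\[
\|A(t)h\|_{L^q(I_j;X_r)}\le C\sum_{k\in\Z}2^{-\delta|j+k|}\|h_k\|_{\dot H^{s(q,r)}}.
\]
Now take the $\ell^q$ norm in $j$, and use Young's inequality and
$\ell^2\subset\ell^q$.
\end{proof}

\begin{lemma}\label{lem:inh}
Let $(q,r)$ and $(\tilde q,\tilde r)$ be admissible, with $s=s(q,r)$ and
$s(\tilde q,\tilde r)=\frac23-s$. Then the solution \eqref{eq:duh} satisfies
\[
\|u\|_{L^q(\R_+;X_r)}\le C\big(\|f\|_{\dot H^s}+\|g\|_{\dot H^{s-2/3}}
+\|F\|_{L^{\tilde q'}(\R_+;X_{\tilde r'})}\big).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:hom} handles $f$ and $g$. Its dual form for
$(\tilde q,\tilde r)$ says that
$F\mapsto\int_0^\infty A(\sigma)^*F(\sigma)\md\sigma$ maps
$L^{\tilde q'}(\R_+;X_{\tilde r'})$ to $\dot H^{s-2/3}$. Hence the operator with
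kernel $|D|^{-2/3}A(t)A(\sigma)^*$ maps $L^{\tilde q'}(\R_+;X_{\tilde r'})$ to
$L^q(\R_+;X_r)$. As $\tilde q'<2<q$, Lemma~\ref{lem:CK} lets us restrict the
integration to $\sigma<t$. To be precise, we apply that lemma after cutting the
frequencies to $L^{-1}\le|\xi|\le L$, which makes the kernel norm-continuous.
The bounds do not depend on $L$, and we let $L\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:2}}

Choose $q$ with
\begin{equation}\label{eq:q}
\max\Big\{\frac1{2p},\frac{3-p}{p(p-1)}\Big\}<\frac1q
<\min\Big\{\frac1p,\frac{2(p-2)}{p-1}\Big\}.
\end{equation}
Such a $q$ exists if $p>2$, $4p^2-9p+1>0$ and $2p^2-3p-3>0$. The last condition
is $p>p_{\crit}(2)$, and it implies the other two. Define $r$ by
\eqref{eq:line}. Then \eqref{eq:q} and $p\le3$ give
\[
p<q<2p,\qquad p<r<2p,\qquad
\frac3{2p}<\frac1q+\frac3{2r}=\frac1{2q}+\frac1{p-1}<1.
\]
So $(q,r)$ is admissible, and $s(q,r)=s$. Define $\tilde q,\tilde r\in(2,\infty)$
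by $\tilde q'=q/p$ and $\tilde r'=r/p$. Then
\[
\frac1{\tilde q}+\frac3{2\tilde r}=\frac52-p\Big(\frac1q+\frac3{2r}\Big)<1,\qquad
\frac1{\tilde q}+\frac3{\tilde r}=2-\frac2{p-1},
\]
so that $(\tilde q,\tilde r)$ is admissible and
$s(\tilde q,\tilde r)=\frac23-s$.

Let $S$ be the Banach space with norm
$\|u\|_S=\sum_{|\alpha|\le1}\|Z^\alpha u\|_{L^q(\R_+;X_r)}$. Since $p>2$, for
$|\alpha|\le1$ we have
\[
\big|Z^\alpha(|u|^p-|v|^p)\big|\le C(|u|+|v|)^{p-1}|Z^\alpha(u-v)|
+C(|u|+|v|)^{p-2}|u-v|\,|Z^\alpha v|.
\]
Take the $L^2_\theta$ norm, and estimate the undifferentiated factors by
$\|h\|_{L^\infty_\theta}\le C(\|h\|_{L^2_\theta}+\|\p_\theta h\|_{L^2_\theta})$,
noting that $\p_\theta\in Z$. H\"older's inequality in $\rho$ and $t$ then gives
\begin{equation}\label{eq:nonlin}
\sum_{|\alpha|\le1}\big\|Z^\alpha(|u|^p-|v|^p)\big\|_{L^{q/p}(\R_+;X_{r/p})}
\le C(\|u\|_S+\|v\|_S)^{p-1}\|u-v\|_S.
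\end{equation}
Let $\Phi u$ be the solution \eqref{eq:duh} with source $F=|u|^p$. The fields
$Z$ commute with radial Fourier multipliers, so Lemma~\ref{lem:inh} and
\eqref{eq:nonlin} imply
\[
\|\Phi0\|_S\le C_0\ve,\qquad
\|\Phi u-\Phi v\|_S\le C(\|u\|_S+\|v\|_S)^{p-1}\|u-v\|_S.
\]
For small $\ve$, the map $\Phi$ is a contraction of the ball
$\|u\|_S\le2C_0\ve$. Its fixed point $u$ is a global weak solution of
\eqref{eq:main}.

Now let $(q,r)$ be any admissible pair on the line \eqref{eq:line}. One more
application of Lemma~\ref{lem:inh}, with the same $(\tilde q,\tilde r)$, shows
that $Z^\alpha u\in L^q(\R_+;X_r)$ for $|\alpha|\le1$. Finally, suppose that
$p\le r<2p$, fix $t$, and put $U(\rho)=\|u(t,\rho e_\theta)\|_{L^2_\theta}$.
H\"older's inequality gives
\[
\Big(\int_1^\infty U^p\md\rho\Big)^{1/p}\le C\|u(t)\|_{X_r},\qquad
\sup_{0<\rho<1}U\le\int_0^1(U+|U'|)\md\rho
\le C\big(\|u(t)\|_{X_r}+\|\nabla u(t)\|_{X_r}\big),
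\]
where the first bound uses $p\le r<2p$ and the second uses $r>2$. Taking the
$L^q$ norm in $t$ proves \eqref{eq:flat}. \qed

\appendix
\section{Finite propagation speed}

\begin{lemma}\label{lem:support}
Let $n\ge2$ and $1<p\le p_{\conf}(n)$. If $u\in C([0,T),H^1)\cap C^1([0,T),L^2)$
solves \eqref{eq:main} with data $f,g\in C_0^\infty(\R^n)$ supported in
$\{|x|\le M\}$, then $\supp u(t,\cdot)\subset\{|x|\le M+\phi(t)\}$.
\end{lemma}

\begin{proof}
Let $m=p_{\conf}(n)+1$ and $\gamma=n(1-\frac2m)=\frac{4n}{3n+2}\in[1,\frac43)$.
Then $2<p+1\le m\le\frac{2(n+1)}{n-1}$. By Sobolev's inequality, $u\in C(L^m)$
and $|u|^p\in C(H^{-1})$, so \eqref{eq:duh} holds with $F=|u|^p$. By
\eqref{eq:airy}, the symbol of $E(t,\sigma)$ for $0<\sigma<t$ is
\[
(t\sigma)^{-1/4}\Big(\frac{\sin((\phi(t)-\phi(\sigma))|\xi|)}{|\xi|}
+O\big(\phi(\sigma)^{1-\gamma}|\xi|^{-\gamma}\big)\Big).
\]
For $2\le m\le\frac{2(n+1)}{n-1}$, the classical estimate of Strichartz
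\cite{Str} states that $|D|^{-1}\sin(\tau|D|)$ maps $L^{m'}$ to $L^m$ with norm
at most $C\tau^{1-\gamma}$. A multiplier bounded by $|\xi|^{-\gamma}$ maps
$L^{m'}\subset\dot H^{-\gamma/2}$ to $\dot H^{\gamma/2}\subset L^m$. Therefore
\[
\|E(t,\sigma)\|_{L^{m'}\to L^m}\le Ck(t,\sigma),\qquad
k(t,\sigma)=(t\sigma)^{-1/4}\big((\phi(t)-\phi(\sigma))^{1-\gamma}
+\phi(\sigma)^{1-\gamma}\big).
\]
For every $t_0\ge0$ we have $\int_{t_0}^tk(t,\sigma)\md\sigma\to0$ as
$t\downarrow t_0$. For $t_0=0$ this is because the integral equals
$Ct^{2-3\gamma/2}$.

Fix $t_1<T$ and $x_1$ with $|x_1|>M+\phi(t_1)$. For $0\le t\le t_1$ let
$D_t=\{x:|x-x_1|<\phi(t_1)-\phi(t)\}$ and $J(t)=\|u(t)\|_{L^m(D_t)}$. For the
linear equation, the solution on $D_t$ depends only on the data on $D_0$ and the
source on $D_\sigma$, $\sigma\le t$. Indeed,
$\int_{D_t}(t^{-1}w_t^2+|\nabla w|^2)\md x$ is non-increasing for smooth
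solutions $w$ of the homogeneous equation; see also \cite{Yag1}. The data vanish
on $D_0$, we have $pm'\le m$, and both $J$ and the sets $D_t$ are bounded. Hence
\[
J(t)\le C\int_0^tk(t,\sigma)J(\sigma)^p\md\sigma
\le C'\int_0^tk(t,\sigma)J(\sigma)\md\sigma .
\]
If $J=0$ on $[0,t_0]$ with $t_0<t_1$, this gives
$\sup_{[t_0,t_0+h]}J\le\frac12\sup_{[t_0,t_0+h]}J$ for small $h>0$. Since $J$ is
continuous and $J(0)=0$, we conclude that $J\equiv0$. As $(t_1,x_1)$ varies, the
sets $D_t$ cover $\{|x|>M+\phi(t)\}$.
\end{proof}

\end{document}
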